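\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{prob}{Problem}
\theoremstyle{definition}
\newtheorem{defi}[lem]{Definition}
\newtheorem{rem}[lem]{Remark}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Inn}{Inn}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\rad}{rad}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathbf{K}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}
\title{Valencies and minimum orders of the non-Cayley $2$-arc-transitive covers of $\K_{2^n,2^n}$}
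\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hawtin, Praeger and Zhou showed that a $2$-arc-transitive normal cover of $\K_{2^n,2^n}$ which is not a Cayley graph has $n\geq4$ and comes from a mixed dihedral group. They later found one such graph, with $n=4$ and $2^{53}$ vertices. We prove the sharp form of their result. Non-Cayley covers exist if and only if $4$ divides $n$, and for each such $n$ there are infinitely many of $2$-power order. The least possible order is $2^{13}$ for $n=4$ and $2^{2n+1}$ for $n=8,12,16,\ldots$\,. There is a unique example of order $2^{13}$, namely the Wenger graph $W_2(16)$. For larger $n$ the minimum is attained by graphs of twisted field planes.

\bigskip
\noindent{\bf Key words:} $2$-arc-transitive, normal cover, non-Cayley graph, mixed dihedral group, twisted field\\
\noindent{\bf 2020 Mathematics subject classification:} 05C25, 05E18, 20B25
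\end{abstract}

\section{Introduction}

Throughout, a graph is finite, simple and connected, and its \emph{order} is its number of vertices. A \emph{$2$-arc} is a directed path of length two. A graph $\Sigma$ is \emph{$(G,2)$-arc-transitive} if $G\leq\Aut(\Sigma)$ is transitive on the vertices and on the $2$-arcs. For $N\unlhd G$, the quotient $\Sigma_N$ has the $N$-orbits as its vertices, two orbits being adjacent when some edge joins them. When $\Sigma_N$ has the valency of $\Sigma$, we call $\Sigma$ an \emph{$N$-normal cover} of $\Sigma_N$. The phrase \emph{$2$-arc-transitive normal cover} always refers to such a pair $N\unlhd G$. A graph is a \emph{Cayley graph} precisely when some group of automorphisms is regular on its vertices.

The complete bipartite graphs $\K_{2^n,2^n}$ are among the basic $2$-arc-transitive graphs of prime power order found by Li \cite{Li}, who asked for a description of their normal covers. Li, Ma and Pan \cite{LMP} asked whether the vertex-transitive, locally primitive normal covers of $\K_{2^n,2^n}$ are all Cayley graphs. (\emph{Locally primitive} means that each vertex stabiliser is primitive on the neighbours of that vertex. This follows from $2$-arc-transitivity.)

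Hawtin, Praeger and Zhou \cite{HPZ1} characterised the edge-affine $2$-arc-transitive covers by means of mixed dihedral groups. They also proved that a non-Cayley $2$-arc-transitive cover must be edge-affine with $n\geq4$. In \cite{HPZ2} they used a computer to construct a non-Cayley cover of $\K_{16,16}$ of order $2^{53}$, and raised the following problem.

\begin{prob}[{\cite[Question 2]{HPZ2}}]\label{prob}
Decide whether infinitely many vertex-transitive, locally primitive normal covers of some $\K_{2^n,2^n}$ fail to be Cayley graphs, and find the smallest one that does.
\end{prob}

To our knowledge their graph has remained the only known example of $2$-power order. The lifting theorem of Poto\v cnik and Spiga \cite{PS} can be used to produce further non-Cayley covers, but it controls the full automorphism group by using a $p$-group, for a large prime $p$, as covering group.

In this paper we determine all $n$ for which a non-Cayley $2$-arc-transitive normal cover exists, and the least order of one for each such $n$. We answer the first part of Problem~\ref{prob} affirmatively, with graphs of $2$-power order, and we solve the second part for $2$-arc-transitive covers.

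\subsection{Statement of main results}

We first recall the groups and graphs of \cite{HPZ1}.

\begin{defi}\label{d:md}
A finite group $H$ is an \emph{$n$-dimensional mixed dihedral group} relative to subgroups $X\cong Y\cong C_2^n$ if $H=\la X,Y\ra$ and $H/H'\cong C_2^{2n}$. The graph $\Sigma(H,X,Y)$ has the right cosets of $X$ and of $Y$ as vertices, and the pairs $\{Xh,Yh\}$, for $h\in H$, as edges. We write $A(H,X,Y)$ for the stabiliser of $X\cup Y$ in $\Aut(H)$, and we call $H$ \emph{symmetric} if $A(H,X,Y)$ is transitive on $(X\cup Y)\setminus\{1\}$.
\end{defi}

The result to be sharpened combines Theorems 1.4 and 1.6 of \cite{HPZ1}. In it, $H$ is regular on edges and $X,Y$ are its stabilisers of two adjacent vertices.

\begin{thm}[Hawtin, Praeger and Zhou]\label{t:HPZ}
Let $n\geq2$, and let $\Sigma$ be a $(G,2)$-arc-transitive $N$-normal cover of $\K_{2^n,2^n}$. If $\Sigma$ is not a Cayley graph, then $n\geq4$ and $\Sigma\cong\Sigma(H,X,Y)$ for a symmetric $n$-dimensional mixed dihedral group $H\unlhd G$ with $H'=N$.
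\end{thm}

The extremal graphs have a short description.

\begin{defi}\label{d:graphs}
Let $F=\F_{2^n}$, and let $b:F\times F\to N$ be a biadditive map whose image spans the $\F_2$-space $N$. The bipartite graph $\Sigma(b)$ has vertices $(x,z)$ and $[y,w]$, for $x,y\in F$ and $z,w\in N$, with
\[
(x,z)\sim[y,w]\quad\Longleftrightarrow\quad z+w=b(x,y).
\]
Let $\cW(n)=\Sigma(b)$ for $N=F^2$ and $b(x,y)=(xy,xy^2)$. For $n$ even and $c$ a non-cube in $F$, let $\cT(n,c)=\Sigma(b)$ for $N=F$ and $b(x,y)=xy^4+cx^4y$.
\end{defi}

\begin{thm}\label{t:main}
Let $n\geq2$, and let $\Sigma$ be a $(G,2)$-arc-transitive $N$-normal cover of $\K_{2^n,2^n}$ which is not a Cayley graph. Then $\Sigma\cong\Sigma(H,X,Y)$ as in Theorem~\ref{t:HPZ}, and
\begin{enumerate}
\item[{\rm(1)}] $n$ is divisible by $4$;
\item[{\rm(2)}] $\Sigma$ has order at least $2^{2n+1}$;
\item[{\rm(3)}] if $n=4$, then $\Sigma$ has order at least $2^{13}$, with equality only if $\Sigma\cong\cW(4)$.
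\end{enumerate}
\end{thm}

Here $N$ is not assumed to be a $2$-group. Our second theorem shows that these restrictions are best possible.

\begin{thm}\label{t:examples}
Let $n$ be a positive multiple of $4$. The $2$-arc-transitive normal covers of $\K_{2^n,2^n}$ that are not Cayley graphs include
\begin{enumerate}
\item[{\rm(1)}] the graphs $\cT(n,c)$, of order $2^{2n+1}$, provided that $n\geq8$;
\item[{\rm(2)}] the graph $\cW(n)$, of order $2^{3n+1}$;
\item[{\rm(3)}] infinitely many graphs of $2$-power order.
\end{enumerate}
\end{thm}

\begin{cor}\label{c:main}
The graph $\K_{2^n,2^n}$, $n\geq2$, has a non-Cayley $2$-arc-transitive normal cover if and only if $4\mid n$. The least order of such a cover is then $2^{13}$ if $n=4$, and $2^{2n+1}$ otherwise. Over all $n$, the unique smallest one is $\cW(4)$, which has $8192$ vertices.
\end{cor}

\begin{rem}
(a) The graphs in Definition~\ref{d:graphs} are not new. The graph $\cW(n)$ is the Wenger graph $W_2(2^n)$, whose vertex-transitivity and automorphism group are known from work of Lazebnik and Viglione; see \cite[Section 4.4.2]{LW} and also \cite{CRV}. The graph $\cT(n,c)$ is the incidence graph of the affine plane over one of Albert's twisted fields \cite{Albert}, with a parallel class removed. In particular it is distance-regular. The collineations of these planes are described in \cite{BJJ}, and the analogous Desarguesian graphs are Cayley graphs \cite{DJ}. We include the short automorphism calculations that we need. The new assertions about these two families are that they are non-Cayley and that they contain the extremal examples.

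(b) We do not decide whether Problem~\ref{prob} has a solution of order less than $2^{13}$ among the locally primitive covers that are not $2$-arc-transitive normal covers.

(c) Beyond the results quoted from \cite{HPZ1,HPZ2}, our proofs use neither computation nor the classification of finite simple groups.
\end{rem}

Section~\ref{s:prelim} fixes notation and collects some lemmas. Theorem~\ref{t:main}(1) is proved in Section~\ref{s:div}, and the rest of that theorem in Section~\ref{s:small}. Section~\ref{s:constr} contains the proof of Theorem~\ref{t:examples}.

\section{Preliminaries}\label{s:prelim}

\subsection{Notation}

For an $n$-dimensional mixed dihedral group $H$, with $n\geq2$, we write
\[
\Sigma=\Sigma(H,X,Y),\qquad N=H',\qquad V=H/N=X\oplus Y,\qquad L=A(H,X,Y).
\]
Thus $\Sigma$ has order $2^{n+1}|N|$. Let $L^+$ be the subgroup of $L$ that fixes both $X$ and $Y$. The lower central series is $H=\gamma_1\geq\gamma_2=N\geq\gamma_3\geq\cdots$. Its factors are elementary abelian $2$-groups, since $V$ is one.

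We identify each of $X$ and $Y$ with the additive group of $F=\F_{2^n}$, so that $V=F^2$. These identifications may be chosen freely. For $i\in\Z_n$ put $x_i=x^{2^i}$ and $y_i=y^{2^i}$. The $x_i$ form an $F$-basis for the additive maps $F\to F$, the monomials $x_iy_j$ form a basis for the biadditive maps $F\times F\to F$, and similarly for three variables. Define
\[
\cQ=\{(x,y)\mapsto f([x,y]) : f\in\Hom(N/\gamma_3,F)\}.
\]
This is an $F$-space of biadditive maps, which we regard as functions on $V$. It is closed under squaring, and $\dim_F\cQ=\dim_{\F_2}N/\gamma_3$.

By Zsigmondy's theorem, if $n\neq6$ then $2^n-1$ has a \emph{primitive prime divisor} $p$, that is, one dividing no $2^i-1$ with $0<i<n$. A nontrivial $p$-subgroup of $\GL_n(2)$ is then conjugate into $F^*$, is irreducible, and spans a field of order $2^n$.

\subsection{Five lemmas}

The first lemma records what we need from earlier work.

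\begin{lem}\label{l:known}
\begin{enumerate}
\item[{\rm(1)}] {\rm\cite[Lemma 4.2]{HPZ1}} The group $L$ acts faithfully on $V$ and permutes $\{X,Y\}$. Moreover $H\rtimes L\leq\Aut(\Sigma)$, and $\Sigma$ is an $N$-normal cover of $\K_{2^n,2^n}$. If $H$ is symmetric, then $\Sigma$ is $(H\rtimes L,2)$-arc-transitive.
\item[{\rm(2)}] {\rm\cite[Theorem 1.1]{HPZ2}, \cite[Lemma 4.1(5)]{HPZ1}} Suppose that $H$ is a symmetric $2$-group, that some nontrivial element of $L$ fixes $X$ pointwise, and that $L$ does not contain $\GL(X)\times\GL(Y)$. Then $\Aut(\Sigma)=H\rtimes L$.
\end{enumerate}
\end{lem}

The biparts of $\Sigma_N$ are $V/X$ and $V/Y$, on which $V$ acts by translation. The next lemma is a variant of the construction in \cite[Section 5]{HPZ1}.

\begin{lem}\label{l:class2}
\begin{enumerate}
\item[{\rm(1)}] Each $b$ as in Definition~\ref{d:graphs} is the commutator map of a mixed dihedral group $H(b)$ with $\gamma_3=1$, whose graph is $\Sigma(b)$.
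\item[{\rm(2)}] For any $H$, the space $\cQ$ determines $(H/\gamma_3,X,Y)$ up to isomorphism, and is $L$-invariant.
\item[{\rm(3)}] If $\gamma_3=1$, then every element of $\GL(V)$ that permutes $\{X,Y\}$ and preserves $\cQ$ lies in $L$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $H(b)=F\times F\times N$, with product
\[
(x,y,z)(x',y',z')=(x+x',\,y+y',\,z+z'+b(x',y)).
\]
Labelling the coset $X(x,y,z)$ by $[y,z]$ and the coset $Y(x,y,z)$ by $(x,z+b(x,y))$ gives (1). For any $H$, the elements of $H/\gamma_3$ are uniquely of the form $xyz$ with $z\in N/\gamma_3$, and they multiply by the same rule. So $H/\gamma_3$ is presented by the relations of $X$ and $Y$, the centrality of the commutators $[x,y]$, and the linear relations among these commutators. The last are exactly the linear relations satisfied by the values of every member of $\cQ$. Parts (2) and (3) follow.
\end{proof}

\begin{lem}\label{l:tri}
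For $f\in\Hom(\gamma_3/\gamma_4,\F_2)$, let $\psi(x,x',y)=f([[y,x],x'])$, where $x,x'\in X$ and $y\in Y$. Then $\psi$ is triadditive, and
\begin{enumerate}
\item[{\rm(a)}] $(x,y)\mapsto\psi(x,x',y)$ lies in $\cQ$ for each $x'$;
\item[{\rm(b)}] $\psi(x,x',y)=\psi(x',x,y)$;
\item[{\rm(c)}] $(x,y)\mapsto\psi(x,x,y)$ lies in $\cQ$.
\end{enumerate}
The same holds with the roles of $X$ and $Y$ exchanged.
\end{lem}

\begin{proof}
Commutation induces a biadditive map $N/\gamma_3\times V\to\gamma_3/\gamma_4$, which gives triadditivity and (a). We have $[y,xx']=[y,x'][y,x][[y,x],x']$. Since $xx'=x'x$ and $N/\gamma_4$ is abelian, (b) follows. Taking $x'=x$ gives $[[y,x],x]=[y,x]^{-2}$. As $z\mapsto f(z^2)$ is a homomorphism on $N/\gamma_3$, this proves (c).
\end{proof}

All of our regular subgroups come from the following lemma.

\begin{lem}\label{l:regular}
Let $g\in L\setminus L^+$. If $g^2=1$, or if $g^4=1$ and $4\nmid n$, then $\Sigma$ is a Cayley graph.
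\end{lem}

\begin{proof}
Let $a$ be the restriction of $g^2$ to $X$, so that $a^2=1$. We can write $X=X_1\oplus X_2$, where $X_1$ is one Jordan block of $a$, and $X_2$ is a sum of blocks of which an even number have size $2$. Indeed, if the number of blocks of size $2$ is odd, take $X_1$ to be one of them. If it is even, then the hypothesis provides a block of size $1$.

The square of a unipotent Jordan block of size $4$ has two blocks of size $2$. Hence $a|_{X_2}=\sigma^2$ for some $\sigma\in\GL(X_2)$, and the subspace $D=\{x+x\sigma^{-1}g : x\in X_2\}$ of $V$ is $g$-invariant.

Let $e$ generate the $\la a\ra$-module $X_1$, and put $\xi=ge\in V\rtimes\la g\ra$. Then $\xi^2$ acts on $V/Y\cong X$ by $x\mapsto xa+e$, so the orbit of $0$ under $\la\xi^2\ra$ is $X_1$. Also $\xi^4$ is translation by $(e+ea)(1+g)$, so the order of $\xi$ divides $2|X_1|$. The group $D$ induces on $V/Y$ the translations by $X_2$, and $\xi$ exchanges the biparts. Thus $D\la\xi\ra$ is transitive on the vertices of $\Sigma_N$ and has order at most $2^{n+1}$. Its preimage in $H\rtimes\la g\ra$ is therefore regular on the vertices of $\Sigma$.
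\end{proof}

\begin{lem}\label{l:field}
If $H$ is a $2$-group and $\cQ\leq\la x_iy_i : i\in\Z_n\ra$, then $\gamma_3=1$ and $\Sigma$ is a Cayley graph.
\end{lem}

\begin{proof}
By (a) and (b), each map in Lemma~\ref{l:tri} has the form $\psi=\sum_i\alpha_ix_ix_i'y_i$. By (c) we have $\sum_i\alpha_ix_{i+1}y_i\in\cQ$, so $\psi=0$. The same applies with $X$ and $Y$ exchanged. Hence $\gamma_3=\gamma_4$, and so $\gamma_3=1$. The involution $(x,y)\mapsto(y,x)$ now lies in $L$ by Lemma~\ref{l:class2}(3), and Lemma~\ref{l:regular} applies.
\end{proof}

\section{Proof of Theorem~\ref{t:main}(1)}\label{s:div}

In view of Theorem~\ref{t:HPZ}, it is enough to prove the following.

\begin{prop}\label{p:div}
If $H$ is symmetric and $4\nmid n$, then $\Sigma$ is a Cayley graph.
\end{prop}

\begin{proof}
Let $p$ be a primitive prime divisor of $2^n-1$ if $n\neq6$, and let $p=7$ if $n=6$. Let $S$ be a Sylow $p$-subgroup of $L^+$. Since $L^+$ is transitive on the $2^n-1$ nonzero vectors of $X$, the group $S$ fixes none of them. By the Frattini argument, $N_L(S)$ contains a $2$-element $g\notin L^+$. The restriction $a$ of $g^2$ to $X$ normalises the group $S^X$ induced by $S$ on $X$. We claim that $a^2=1$.

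If $n\neq6$, then $S^X$ spans a field of order $2^n$, whose centraliser in $\GL(X)$ has odd order. So the $2$-group $\la a\ra$ embeds in $\Aut(F)\cong C_n$, and $a^2=1$.

If $n=6$, then $X$ is a direct sum of two irreducible $S$-modules of dimension $3$. Suppose that they are not isomorphic. Then $a$ permutes them, and on each of them $a^2$ normalises a subgroup of order $7$ of $\GL_3(2)$. Such a normaliser has order $21$, so $a^2=1$. Suppose instead that they are isomorphic. Then $S^X$ spans a field of order $8$, which $a$ must centralise. So $a$ is a $2$-element of $\GL_2(8)$, and again $a^2=1$.

Thus $g^4$ is trivial on $X$, and hence on $Y=X^g$. Now apply Lemma~\ref{l:regular}.
\end{proof}

\section{Characterisation of the smallest covers}\label{s:small}

In this section $H$ is symmetric and $4\mid n$. We first reduce to $2$-groups.

\begin{lem}\label{l:odd}
If $H$ is not a $2$-group, then $|N|\geq2^n$, and $|N|>2^8$ when $n=4$.
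\end{lem}

\begin{proof}
Let $p$ be an odd prime dividing $|H|$. Being generated by involutions, $H$ has no normal $p$-complement. So $H$ has a non-central chief factor of order divisible by $p$. Hence some chief factor $W$ of $H\rtimes L$ inside $N$ has order divisible by $p$ and is not centralised by $H$. If a nontrivial element of $X$ centralised $W$, then so would all its $L$-conjugates, and these generate $H$. Thus $X$ is faithful on $W$.

Suppose that $W$ is abelian. It is then a sum of eigenspaces for $X$. The group $L^+$ is transitive on the nontrivial elements of $X$, and therefore on the nontrivial characters of $X$. So $|W|\geq3^{2^n-1}$, which gives both bounds.

Suppose that $W$ is nonabelian. The subgroup $J=\Inn(W)X$ of $\Aut(W)$ has no nontrivial abelian normal subgroup. By the Chermak--Delgado theorem \cite[Theorem 1.41]{Isaacs}, a finite group with an abelian subgroup of index $m$ has an abelian normal subgroup of index at most $m^2$. Hence $|J|\leq|J:X|^2$, and so $2^n\leq|J:X|\leq|W|$. Finally, if $|W|\leq2^8$ then $W$ is $A_5$ or $\PSL_2(7)$. In both cases $\Aut(W)$ has dihedral Sylow $2$-subgroups, so it does not contain $C_2^4$.
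\end{proof}

\begin{prop}\label{p:bound}
If $|N|<2^n$, then $\Sigma$ is a Cayley graph.
\end{prop}

\begin{proof}
By Lemma~\ref{l:odd}, $H$ is a $2$-group, and by Lemma~\ref{l:field} we may assume that $\cQ\neq0$. Let $p$ be a primitive prime divisor of $2^n-1$, and let $s\in L^+$ be a $p$-element acting nontrivially on $X$. Identify $X$ with $F$ so that $s$ is multiplication by $\lambda$, where $F=\F_2(\lambda)$.

Since $\dim N/\gamma_3<n$, the element $s$ centralises $N/\gamma_3$ and so fixes every member of $\cQ$. Take a nonzero $\F_2$-valued $Q\in\cQ$. Its radical in $X$ is a proper $s$-invariant subspace, so $Q$ is nondegenerate. Identify $Y$ with $F$ so that $Q=\Tr(xy)$. Then $s$ acts on $Y$ as $\lambda^{-1}$, and it multiplies $x_iy_j$ by $\lambda^{2^i-2^j}$, which equals $1$ only for $i=j$. Thus Lemma~\ref{l:field} applies.
\end{proof}

\begin{prop}\label{p:four}
If $n=4$, $|N|\leq2^8$ and $\Sigma$ is not a Cayley graph, then $\Sigma\cong\cW(4)$.
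\end{prop}

\begin{proof}
By Lemma~\ref{l:odd}, $H$ is a $2$-group, and by Lemma~\ref{l:regular}, $L\setminus L^+$ contains no involution. Let $S$ be a Sylow $5$-subgroup of $L^+$. It induces a group of order $5$ on each of $X$ and $Y$, so $|S|$ is $5$ or $25$. Let $\zeta\in F=\F_{16}$ have order $5$.

Suppose that $|S|=25$. We may take $S=\la\zeta\ra\times\la\zeta\ra$. The sixteen monomials $x_iy_j$ afford distinct characters of $S$, so $\cQ=\la x_iy_j : j-i\in I\ra$ for some $I\subseteq\Z_4$ with $|I|\leq2$. Composing the identification of $Y$ with a field automorphism translates $I$. By Lemma~\ref{l:field} we therefore have $|I|=2$, whence $\gamma_3=1$, and we may assume that $I$ is $\{0,1\}$ or $\{0,2\}$. In the second case the involution $(x,y)\mapsto(y,x)$ would lie in $L$. So $I=\{0,1\}$, and $\Sigma\cong\cW(4)$ by Lemma~\ref{l:class2}.

We now suppose that $S=\la s\ra$ has order $5$, and derive a contradiction in three steps.

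\medskip\noindent
\emph{Step 1: the shape of $\cQ$.} Choose the identifications so that $s$ is the scalar $\zeta$ on $V=F^2$. By the Frattini argument, some $2$-element $g\in L\setminus L^+$ normalises $S$, and so is $F$-semilinear. The diagonal group $F^*\times F^*$ has odd order. By Sylow's theorem we may therefore rescale the coordinates so that $g:(x,y)\mapsto(y^\sigma,x^\sigma)$ with $\sigma\in\Aut(F)$. As $g^2\neq1$, we may replace $g$ by its inverse if necessary and assume that $g:(x,y)\mapsto(y^8,x^8)$.

Consider the action of $s$ on biadditive maps. The $1$-eigenspace is spanned by the $x_iy_{i+2}$. The $\zeta^3$-eigenspace consists of the maps
\[
[\alpha,\beta,\beta']=\alpha x^4y^4+\beta xy^2+\beta'x^2y,
\]
and repeated squaring carries it to the other three eigenspaces. Let $\cQ_0$ and $\cQ_1$ be the $1$-eigenspace and the $\zeta^3$-eigenspace in $\cQ$. Then $\cQ$ is spanned by $\cQ_0$ and the repeated squares of $\cQ_1$, and $\dim\cQ=\dim\cQ_0+4\dim\cQ_1$.

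The semilinear map $Q\mapsto(Q\circ g)^2$ preserves $\cQ$ and sends $[\alpha,\beta,\beta']$ to $[\alpha^2,\beta'^2,\beta^2]$. By Galois descent, $\cQ_1$ is spanned by fixed vectors of this map. So $\cQ_1$ is the $F$-span of a subspace $P_1$ of the three-dimensional $\F_2$-space
\[
P=\{[\alpha,\beta,\beta^2] : \alpha\in\F_2,\ \beta\in\F_4\}.
\]

\noindent
\emph{Step 2: $\gamma_3\neq1$.} For $\mu\in\F_4^*$, let $\iota_\mu$ be the involution $(x,y)\mapsto(\mu y^4,\mu^{-1}x^4)$. It fixes each $x_iy_{i+2}$, and substitution shows that $Q\mapsto(Q\circ\iota_\mu)^4$ acts on $P$ by $(\alpha,\beta)\mapsto(\alpha,\mu\beta^2)$. The maps $\beta\mapsto\mu\beta^2$ are the three involutions of $\GL_2(2)$. So each vector of $P$, and each linear functional on $P$, is fixed for some $\mu$. As $\dim P=3$, the subspace $P_1$ is invariant for some $\mu$, and then $\iota_\mu$ preserves $\cQ$. Since $\iota_\mu\notin L$, Lemma~\ref{l:class2}(3) gives $\gamma_3\neq1$.

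\medskip\noindent
\emph{Step 3: the contradiction.} Now $\dim\cQ\leq7$. Also $\cQ_1\neq0$, by Lemma~\ref{l:field} with $y^4$ in place of $y$. So $\cQ_1$ is spanned by a single $Q=[\alpha,\beta,\beta^2]\in P$. If $\beta\neq0$, the substitution $(x,y)\mapsto(\beta x,\beta^{-1}y)$ makes $\beta=1$. Hence we may assume that $Q$ is one of
\[
x^4y^4+xy^2+x^2y,\qquad xy^2+x^2y,\qquad x^4y^4.
\]
Let $C$ be the fixed space of $s$ in $N/\gamma_3$. Then $(N/\gamma_3)/C$ is $s$-irreducible of dimension $4$, and $C$ is the kernel of the homomorphism $N/\gamma_3\to F$ that defines $Q$. Note that
\begin{equation}\label{e:C}
\text{if $C\neq0$, then $|\gamma_3|\leq8$, and so $s$ centralises $\gamma_3/\gamma_4$.}
\end{equation}
Let $Z=\{z\in N : [z,H]\leq\gamma_4\}$. This is characteristic in $H$, and $Z<N$ because $\gamma_3\neq\gamma_4$. If $0\neq z\in C$, then by \eqref{e:C} the map $V\to\gamma_3/\gamma_4$ given by $v\mapsto[z,v]$ vanishes on $[V,s]=V$. Thus $C\leq Z/\gamma_3$, and irreducibility gives $C=Z/\gamma_3$.

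It follows that $Q(x,y)=0$ if and only if $[x,y]\in Z$. Since $H$ is symmetric, the number of zeros of $Q(x,\cdot)$ is the same for all $x\neq0$. This excludes the first possibility for $Q$. Indeed, there $Q(1,y)=y(y^3+y+1)$ has only one zero in $\F_{16}$, whereas $Q(\omega,\omega^2)=0$ for $\omega$ of order $3$.

As $\gamma_3\neq\gamma_4$ and $L$ exchanges $X$ and $Y$, some map $\psi$ in Lemma~\ref{l:tri} is nonzero. It depends on $[y,x]$ only modulo $Z$, so
\[
\psi=\sum_{i\in\Z_4}Q(x,y)^{2^i}\,l_i(x')
\]
for some additive maps $l_i$. Suppose that $Q=xy^2+x^2y$. The coefficient of $y_j$ in $\psi$ is $x_{j-1}l_{j-1}(x')+x_{j+1}l_j(x')$. This is symmetric in $x$ and $x'$, so $l_{j-1},l_j\in\la x'_{j-1},x'_{j+1}\ra$ for all $j$. Hence $l_j\in\la x'_{j-1},x'_{j+1}\ra\cap\la x'_j,x'_{j+2}\ra=0$, contrary to $\psi\neq0$.

So $Q=x^4y^4$, and symmetry gives $\psi=\sum_i\alpha_ix_ix_i'y_i$. Since $\zeta^3\neq1$, this is not $s$-invariant, and so $C=0$ by \eqref{e:C}. Then $\cQ=\la x_iy_i : i\in\Z_4\ra$, and Lemma~\ref{l:field} gives the final contradiction.
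\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Apply Theorem~\ref{t:HPZ}. Since $\Sigma$ has order $2^{n+1}|N|$, the three parts follow from Propositions~\ref{p:div}, \ref{p:bound} and~\ref{p:four}, respectively.
\end{proof}

\section{Construction of non-Cayley covers of $\K_{2^n,2^n}$}\label{s:constr}

A regular subgroup of $\Aut(\Sigma)$ need not contain $N$. So it is not enough to show that the group induced on $\K_{2^n,2^n}$ has no regular subgroup, and we must examine its transitive subgroups.

\subsection{Transitive subgroups}\label{ss:setup}

In each of our examples, $H$ is a $2$-group and the following holds.
\begin{itemize}
\item[$(*)$] $\Aut(\Sigma)$ has a Sylow $2$-subgroup $H\rtimes\la g\ra$, where $g\in L\setminus L^+$ has order $\ell\geq4$, and $V$ is a free module, of rank $r=2n/\ell$, over $\Lambda=\F_2\la g\ra$.
\end{itemize}
Put $t=1+g$, so that $\Lambda=\F_2[t]/(t^\ell)$. We use the following standard facts. A free submodule of a $\Lambda$-module is a direct summand. Direct summands and duals of free modules are free. In $V$ we have $\ker t^i=Vt^{\ell-i}$.

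A regular subgroup of $\Aut(\Sigma)$ is a $2$-group, so it is conjugate into $H\la g\ra$. Let $R$ be any vertex-transitive subgroup of $H\la g\ra$. Since $R$ exchanges the biparts, it maps onto $\la g\ra$, and so contains an element $\xi=gh$ with $h\in H$. Put
\[
M=R\cap H,\qquad U=MN/N,\qquad v=hN.
\]
Then $R=M\la\xi\ra$, and $U$ is a submodule of $V$. We have $\xi^\ell\in M$, and $M\la\xi^2\ra$ is transitive on $V/Y$. Hence
\begin{gather}
vt^{\ell-1}\in U,\label{e:norm}\\
\text{the map }w\mapsto w+wt^2+vt\text{ permutes $V/(U+Y)$ in a single cycle.}\label{e:cycle}
\end{gather}
Conjugating $R$ by an element of $H$, and multiplying $\xi$ by an element of $M$, does not alter $U$. In this way
\begin{equation}\label{e:move}
\text{we may replace $v$ by any element of $v+U+Vt$.}
\end{equation}

\begin{lem}\label{l:blocks}
Suppose that $U\cap X=0$. Let $g$ have $k$ Jordan blocks of size at least $2$, and $k'$ of size $1$, on $U$. Then $2k+k'\leq r$ and $\dim U\leq n-(r-2k)(\ell/2-1)$.
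\end{lem}

\begin{proof}
The space $\ker t^2=C_X(g^2)\oplus C_Y(g^2)$ has dimension $2r$, and $g$ exchanges its two summands. Its intersection with $U$ has dimension $2k+k'$ and meets $X$ trivially, so $2k+k'\leq r$. Hence $\dim U\leq k\ell+r-2k$, which is the stated bound.
\end{proof}

\subsection{The twisted field graphs}

Let $4\mid n$ and $n\geq8$. Let $H=H(b)$, where $b(x,y)=xy^4+cx^4y$ and $c$ is a non-cube. Then $b(x,y)\neq0$ whenever $xy\neq0$. The space $\cQ$ has basis
\[
Q_m=x_my_{m+2}+c_mx_{m+2}y_m\qquad(m\in\Z_n),\quad\text{where }c_m=c^{2^m}.
\]

\begin{lem}\label{l:autT}
The group $H$ is symmetric, and $(*)$ holds with $r$ even.
\end{lem}

\begin{proof}
For $\lambda\in F^*$ and $\omega$ of order $3$ we have
\[
b(\lambda x,\lambda y)=\lambda^5b(x,y),\qquad b(x,\omega y)=\omega b(x,y),\qquad b(y^2,cx^2)=c^2b(x,y)^2.
\]
By Lemma~\ref{l:class2}(3), these three substitutions lie in $L$. So $H$ is symmetric, and a nontrivial element of $L$ fixes $X$ pointwise.

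We claim that if the coefficient matrix of $Q=\sum\alpha_mQ_m$ has rank at most $2$, then $Q\in\la Q_{m-2},Q_m\ra$ for some $m$. Form the graph on $\Z_n$ with an edge $\{m,m+2\}$ whenever $\alpha_m\neq0$. It is a subgraph of two disjoint cycles of length $n/2\geq4$, so it suffices to show that it has no two disjoint edges. Given two such edges, consider the principal submatrix on their four ends. If these ends induce a forest, then the determinant has exactly one nonzero term, and the rank is $4$. Otherwise $n=8$, and the ends are $i,i+2,i+4,i+6$ for some $i$. The submatrix then splits into two nonzero $2\times2$ blocks, with determinants
\[
\alpha_i\alpha_{i+4}+c_{i+2}c_{i+6}\alpha_{i+2}\alpha_{i+6}
\qquad\text{and}\qquad
c_ic_{i+4}\alpha_i\alpha_{i+4}+\alpha_{i+2}\alpha_{i+6}.
\]
If both vanished, then $c^{85}=1$ and $c$ would be a cube in $\F_{256}$. So the rank is at least $3$, and the claim follows.

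Let $(x,y)\mapsto(A(x),B(y))$ lie in $L^+$. Then $Q=AB^4+cA^4B$ lies in $\cQ$, and its coefficient matrix has rank $2$ and column space $\la A,A^4\ra$. By the claim $Q=\alpha Q_{m-2}+\alpha'Q_m$, so
\[
A,\,A^4\in\la x_m,\ \alpha x_{m-2}+\alpha'c_mx_{m+2}\ra.
\]
Hence $A\in\la x_{m-2},x_m\ra$. If $A$ involves $x_{m-2}$, then $\alpha'=0$, so $A^4$ does not involve $x_{m+2}$ and $A$ does not involve $x_m$. Thus $A=\lambda x_i$, and similarly $B=\mu y_j$, for some $\lambda,\mu,i,j$. Now $Q$ involves only the two monomials $x_iy_{j+2}$ and $x_{i+2}y_j$. So $i=j$ and $Q$ is a multiple of $Q_i$. Comparing coefficients gives $c^{2^i-1}=(\lambda/\mu)^3$, and therefore $i$ is even.

Since $L$ is generated by $L^+$ and $(x,y)\mapsto(y^2,cx^2)$, it acts semilinearly on $F^2$. The resulting map $L\to\Aut(F)$ is onto, and $L^+$ is the preimage of the subgroup of index $2$. So the kernel is diagonal and has odd order. Hence a Sylow $2$-subgroup of $L$ is a cyclic group $\la g\ra$, with $g\notin L^+$, whose order $\ell$ is the $2$-part of $n$. By Lemma~\ref{l:known}(2), $H\la g\ra$ is a Sylow $2$-subgroup of $\Aut(\Sigma)$.

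The semilinear involution $g^{\ell/2}$ acts nontrivially on $F$, so its fixed space $\ker t^{\ell/2}$ has half the dimension of $V$. This forces every Jordan block of $g$ to have size $\ell$. Thus $V$ is free, of even rank $2n/\ell$.
\end{proof}

\begin{prop}\label{p:T}
The graph $\cT(n,c)$ is not a Cayley graph.
\end{prop}

\begin{proof}
Suppose that the group $R$ of Subsection~\ref{ss:setup} is regular. Write $\ell=2^{d+1}$, where $d\geq1$. Then $|M|=2^{2n-d}$, so $\dim U\geq n-d$. For $1\neq x\in X$ we have $[x,Y]=N$, so every element of $xN$ is conjugate to $x$ and fixes a vertex. Hence $U\cap X=0$, and likewise $U\cap Y=0$.

Apply Lemma~\ref{l:blocks}. If $2k<r$ then, as $r$ is even, $\dim U\leq n-\ell+2<n-d$, which is impossible. So $U$ is a direct sum of exactly $r/2$ cyclic modules. Each of these has a generator of the form $e_it^{j_i}$ with $e_i\notin Vt$. The submodule $E$ generated by the $e_i$ satisfies
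\[
U\leq E,\qquad \dim E\leq r\ell/2=n,\qquad U\cap\ker t\leq Et^{\ell-1}.
\]
By \eqref{e:norm} we have $v\in E+Vt$, and by \eqref{e:move} we may assume that $v\in E$. The cycle through $0$ in \eqref{e:cycle} then lies in the image of $Et$, so $U+Et+Y=V$. This forces $U+Et=E$ and $\dim E=n$. As $t$ is nilpotent, $U=E$. Consequently $|M\cap N|=2^{n-d}<|N|$, and by \eqref{e:move} we may assume that $h\in N$.

Let $\Delta$ be the $N$-orbit of the vertex $Y$. Since $U\cap Y=0$, the stabiliser of $\Delta$ in $R$ is $(M\cap N)\la\xi^2\ra$, and it must be transitive on $\Delta$. Regard the central subgroup $N$ as a $\Lambda$-module. Then $M\cap N$ is a submodule, and $\xi^2=g^2(ht)$. As $g^2$ fixes the vertex $Y$ and $N$ is regular on $\Delta$, we obtain $(M\cap N)+Nt=N$. Hence $M\cap N=N$, a contradiction.
\end{proof}

\subsection{A tower of covers of the Wenger graph}

Let $4\mid n$. The following groups are modelled on the Iwahori subgroups of $\GL_2$ over a local division algebra.

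\begin{defi}\label{d:tower}
Let $\theta$ be the automorphism $(x,y)\mapsto(y^2,x)$, of order $2n$, of the ring $K=F\times F$. For $m\geq3$, form the truncated skew polynomial ring $K[\Pi]/(\Pi^m)$, in which $\Pi u=\theta(u)\Pi$ for $u\in K$. Let $\cH(n,m)$ be the group of units generated by
\[
X=\{1+(x,0)\Pi : x\in F\}\qquad\text{and}\qquad Y=\{1+(0,y)\Pi : y\in F\}.
\]
\end{defi}

\begin{lem}\label{l:tower}
Let $H=\cH(n,m)$.
\begin{enumerate}
\item[{\rm(1)}] $H$ is a symmetric mixed dihedral $2$-group of order at least $m$.
\item[{\rm(2)}] $\cQ=\la x_iy_i,\ x_iy_{i+1} : i\in\Z_n\ra$, and $\Sigma\cong\cW(n)$ when $m=3$.
\item[{\rm(3)}] Condition $(*)$ holds with $r$ odd and $\ell\geq8$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The units with constant term $1$ form a $2$-group. Since $(x,0)\Pi\,(x',0)\Pi=0$, we have $X\cong C_2^n$, and similarly $Y\cong C_2^n$. Taking the coefficient of $\Pi$ maps $H$ homomorphically onto $F^2$, so $H$ is mixed dihedral. It contains an element $1+\Pi+\cdots$, whose $2^j$-th power is $1+\Pi^{2^j}+\cdots$. Hence $|H|\geq m$.

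Applying $\theta$ to coefficients gives an element of $L\setminus L^+$, which acts on $V=F^2$ as $\theta$. Conjugation by a unit $u=(\alpha,\beta)$ of $K$ multiplies $K\Pi^d$ by $u\,\theta^d(u)^{-1}$. In particular, it acts on $V$ as
\[
(x,y)\mapsto(\lambda x,\mu y),\qquad\text{where }\lambda=\alpha\beta^{-2},\quad\mu=\alpha^{-1}\beta.
\]
Every pair $(\lambda,\mu)$ occurs. So $L$ contains the diagonal group $T=F^*\times F^*$, and $H$ is symmetric.

(2) The monomials $x_iy_j$ afford distinct characters of $T$, so $\cQ$ is spanned by monomials. Modulo $\Pi^3$, the commutator of $1+(x,0)\Pi$ and $1+(0,y)\Pi$ is $1+(xy^2,xy)\Pi^2$. Thus $\cQ$ contains $xy$ and $xy^2$.

Suppose that $x_0y_i\in\cQ$ with $2\leq i\leq n-1$. Then the character
\[
\lambda\mu^{2^i}=\alpha^{1-2^i}\beta^{2^i-2}
\]
of $T$ occurs in $(N/\gamma_3)\otimes F$. By the Jordan--H\"older theorem, it occurs in $K\Pi^d\otimes_{\F_2}F$ for some $d$. The characters $\alpha^e\beta^f$ occurring there are the Galois conjugates of the two coordinates of $u\,\theta^d(u)^{-1}$. For $d$ even, one of $e,f$ is $0$ modulo $2^n-1$. For $d$ odd, neither is divisible by $3$ (note that $3\mid2^n-1$). However, $1-2^i$ and $2^i-2$ are both nonzero modulo $2^n-1$, and one of them is divisible by $3$. This contradiction determines $\cQ$. If $m=3$ then $\gamma_3=1$, and $\Sigma\cong\cW(n)$ by Lemma~\ref{l:class2}.

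(3) Let $(x,y)\mapsto(A(x),B(y))$ lie in $L^+$, so that $AB,AB^2\in\cQ$. If $A$ involves $x_i$ and $B$ involves $y_j$, then $j-i$ and $j-i+1$ both lie in $\{0,1\}$, whence $i=j$. It follows that $L=T\rtimes\la\theta\ra$, and $\Aut(\Sigma)=H\rtimes L$ by Lemma~\ref{l:known}(2). Let $r$ be the odd part of $n$, and put $g=\theta^r$. By the normal basis theorem, $V$ is free of rank $1$ over $\F_2\la\theta\ra$, and so it is free of rank $r$ over $\Lambda$.
\end{proof}

\begin{prop}\label{p:W}
Let $H=\cH(n,m)$. Every vertex-transitive subgroup $R$ of $H\la g\ra$ contains $N$ and a nontrivial element of $X$. In particular, $\Sigma$ is not a Cayley graph.
\end{prop}

\begin{proof}
We use the notation of Subsection~\ref{ss:setup}.

\medskip\noindent
\emph{Step 1: $U\cap X\neq0$.} An affine map of $\F_2^d$ of $2$-power order is a unipotent element of $\GL_{d+1}(2)$, so its order is less than $2(d+1)$. It can therefore be a $2^d$-cycle only if $d\leq2$. By \eqref{e:cycle},
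\begin{equation}\label{e:codim}
\dim V/(U+Y)\leq2,
\end{equation}
and so $\dim U\geq n-2$. If $U\cap X=0$, then Lemma~\ref{l:blocks} gives $\dim U\leq n-3$, since $r$ is odd and $\ell\geq8$. Hence $U\cap X\neq0$.

\medskip
In Steps 2--4 we prove that $N\leq M\gamma_3$. Suppose not. Then $(M\cap N)\gamma_3$ lies in a $g$-invariant subgroup $N_1$ of index $2$ in $N$. Commutation in $H/N_1$ defines a nonzero $g$-invariant alternating form $B$ on $V$, for which $X$, $Y$ and $U$ are totally isotropic. By Lemma~\ref{l:tower}(2), $B(x,y)=\Tr(x(\alpha y+\beta y^2))$ on $X\times Y$, for some $(\alpha,\beta)\neq(0,0)$. Hence
\[
\dim\rad B\leq2\qquad\text{and}\qquad\dim U\leq n+1.
\]
The involution $g^{\ell/2}$ preserves $X$, $Y$ and $B$. Writing $w=x+y$, we obtain
\begin{equation}\label{e:half}
B(w,wg^{\ell/2})=B(x,yg^{\ell/2})+B(y,xg^{\ell/2})=0\qquad\text{for all }w\in V.
\end{equation}

\noindent
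\emph{Step 2: $U$ has a free submodule $E$ of rank $(r-1)/2$, and $E\cap\rad B=0$.} Let $g$ have $\rho$ Jordan blocks of size $\ell$, and $\rho'$ of size $\ell-1$, on $U$. The image of $U$ in $V/Vt^2$ has dimension $2\rho+\rho'$. The map in \eqref{e:cycle} acts on $V/(U+Y+Vt^2)$ as a translation, so this space has dimension at most $1$. As $\dim V/(Y+Vt^2)=r$, we get $2\rho+\rho'\geq r-1$. Therefore
\[
r\ell/2+1\geq\dim U\geq\rho\ell+\rho'(\ell-1)\geq(r-1)\ell/2+\rho'(\ell/2-1).
\]
Since $\ell\geq8$, this gives $\rho'\leq1$. As $r$ is odd, $\rho\geq(r-1)/2$, and so $E$ exists.

Define $\la u,w\ra=\sum_{i=0}^{\ell-1}B(u,wg^i)g^i\in\Lambda$. This form is Hermitian for the automorphism $g\mapsto g^{-1}$ of $\Lambda$, which we denote by a bar, and its radical is $\rad B$. Let $\Omega$ be its Gram matrix in any $\Lambda$-basis of $V$. Since $\dim\rad B\leq2$, the Smith normal form of $\Omega$ shows that $\det\Omega\notin t^3\Lambda$. Also $\la w,w\ra\in t\Lambda$ for all $w$, by \eqref{e:half} and the equality $B(w,wg^i)=B(w,wg^{-i})$.

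Suppose that $E\cap\rad B\neq0$. Then $e_1t^{\ell-1}\in\rad B$ for some $e_1\in E\setminus Vt$. Take $e_1$ as the first basis vector. The first row of $\Omega$ is divisible by $t$, and $\Omega_{11}=0$ because $E$ is totally isotropic. So $\Omega=D\Omega'\bar D$, where $D=\mathrm{diag}(t,1,\ldots,1)$ and $\Omega'$ is Hermitian with $\Omega'_{11}=0$. Modulo $t$, the matrix $\Omega'$ is alternating of odd size, and hence singular. Thus $\det\Omega\in t^3\Lambda$, a contradiction.

\medskip\noindent
\emph{Step 3: reduction to one Jordan block.} By Step 2, $B$ induces a surjection from $V$ onto the free module $E^*$. Its kernel $E^\perp$ is therefore a free direct summand of rank $(r+1)/2$. Write $E^\perp=E\oplus e\Lambda$, with $e\Lambda\cong\Lambda$. Since $E\leq U\leq E^\perp$, we have $U=E\oplus et^j\Lambda$ for some $j\leq\ell$.

Let $J$ be the radical of the restriction of $B$ to $e\Lambda$. It lies in $E^{\perp\perp}=E+\rad B$ and meets $E$ trivially, so
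\begin{equation}\label{e:J}
\dim J\leq2.
\end{equation}
The adjoint of $t$ is $g^{-1}t$, and $et^j\Lambda$ is totally isotropic. Hence $et^{2j}\in J$, and so $2j\geq\ell-2$.

On the other hand, put $i=\lfloor j/2\rfloor$. The space $V/(Y+Vt^{2i})$ has dimension $ir$. The image of $U$ in it equals that of $E$, and so has dimension at most $i(r-1)$. Thus $\dim V/(U+Y)\geq i$, and \eqref{e:codim} gives $j\leq5$. We conclude that
\[
\ell=8,\qquad 3\leq j\leq5,\qquad et^5\in U,\qquad U+Y\neq V.
\]
By \eqref{e:norm} we have $v\in E^\perp+Vt$, so by \eqref{e:move} we may assume that $v$ is $0$ or $e$. As $U+Y\neq V$, condition \eqref{e:cycle} excludes $v=0$. So $v=e$.

\medskip\noindent
\emph{Step 4: $N\leq M\gamma_3$.} We compute modulo $N_1$, where $N$ becomes a central subgroup of order $2$ of $H\la g\ra$ that meets $M$ trivially. Put $p_i=(h^gh)^{g^{2i}}$ for $i\in\Z_4$. Then
\[
\xi^2=g^2p_0\qquad\text{and}\qquad\xi^8=p_3p_2p_1p_0\in M.
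\]
The image of $p_2p_0$ in $V$ is $et(1+g^4)=et^5\in U$. So $M$ contains $w=p_2p_0z$ for some $z\in N$. Since $B$ is $g$-invariant, $[p_0,p_1]=[p_3,p_0]$, and so $p_0$ commutes with $p_3p_1$. Hence $w^{\xi^2}=p_3p_1z$, and $M$ contains $w^{\xi^2}w=p_3p_1p_2p_0$. Comparison with $\xi^8$ shows that $[p_1,p_2]\in M\cap N=1$.

Put $b_i=B(e,eg^i)=b_{-i}$ for $i\in\Z_8$. We have just proved that
\[
0=B(et,etg^2)=b_1+b_3.
\]
Also $b_0=b_4=0$ by \eqref{e:half}, and $b_2=b_6$. So $b_{i+4}=b_i$ for all $i$, which says that $et^4=e(1+g^4)\in J$. Then $\dim J\geq4$, contrary to \eqref{e:J}. This proves that $N\leq M\gamma_3$.

\medskip\noindent
\emph{Step 5: $N\leq M$.} The group $M_1=MN=M\gamma_3$ is normal in $H\la g\ra$. By Step 1 it contains a nontrivial element $u$ of $X$. We claim that $[N,u]\gamma_4=[N,X]\gamma_4$.

Let $f\in\Hom(\gamma_3/\gamma_4,\F_2)$ vanish on $[N,u]$, and let $\psi$ be as in Lemma~\ref{l:tri}. By parts (a) and (b) of that lemma, together with Lemma~\ref{l:tower}(2), the coefficient of $y_{i+1}$ in $\psi$ has the form
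\[
\alpha x_ix_i'+\beta(x_ix_{i+1}'+x_{i+1}x_i')+\delta x_{i+1}x_{i+1}'.
\]
Part (c) gives $\delta=0$, since $x_{i+2}y_{i+1}$ does not occur in $\cQ$. The expression vanishes identically for $x'=u$, which gives first $\beta=0$ and then $\alpha=0$. So $\psi=0$, and the claim follows.

Applying $g$ gives the corresponding statement for $Y$. Hence $\gamma_3\leq M_1'\gamma_4$. As $H/M_1'$ is nilpotent, $\gamma_3\leq M_1'$, and so $\gamma_3$ lies in the Frattini subgroup of $M_1$. Now $M_1=M\gamma_3$ implies that $M=M_1$. Thus $R$ contains $N$ and $u$. Since $u$ fixes the vertex $X$, the group $R$ is not regular.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:examples}]
By Lemmas~\ref{l:known}(1), \ref{l:autT} and~\ref{l:tower}, the graphs $\cT(n,c)$ and $\Sigma(\cH(n,m),X,Y)$ are $2$-arc-transitive normal covers of $\K_{2^n,2^n}$ of $2$-power order. Part (1) now follows from Proposition~\ref{p:T}. Part (2) is the case $m=3$ of Proposition~\ref{p:W}. Part (3) follows from the same proposition, since $|\cH(n,m)|\geq m$.
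\end{proof}

Corollary~\ref{c:main} is immediate from Theorems~\ref{t:main} and~\ref{t:examples}.

\end{document}
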